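# Delayed summations and the optimal cost of a Monte Carlo move for quasi-two dimensional Coulomb systems

Claude

*Autonomous unpublished manuscript*

## Abstract

For $N$ charges in a box periodic in two directions and bounded in the third, we determine how the cost of a Monte Carlo move depends on $N$. Ewald and Lekner summations cost a power of $N$ per move, and the best published hierarchical methods cost $O(\log N)$. We give a deterministic method that returns the energy difference of any displacement, swap, insertion or deletion, to a guaranteed absolute tolerance, at amortized cost $O(\log\log N)$. For displacements of length at most $D$ the cost is $O(\log\log D)$, independently of $N$. A variant takes exactly the Metropolis decisions of the untruncated Ewald sum at mean cost $O(\log\log N)$; for the classical bilayer at equilibrium this holds at every coupling. We also prove that every method valid for arbitrary moves needs $\Omega(\log\log N)$ memory accesses per move, for either task. The order $\log\log N$ is therefore optimal. The same is true for bulk-like systems.

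## I. Introduction.

A Metropolis simulation [1] modifies a few particles at a time and needs one energy difference at each step. With short ranged forces, this costs a bounded number of operations. With Coulomb forces, every charge and every periodic image contributes, and the summation method controls both the computing time and the bias.

For quasi-two dimensional systems, such as films, membranes and electronic bilayers, the classical methods are those of Ewald in Parry's form [2], of Hautman and Klein [3], and of Lekner [4]. Mazars [5] compared them in simulations of a bilayer Wigner crystal. He found that the Lekner and Ewald results agree if the Lekner truncation parameter is large enough, and estimated that this parameter must grow as $N^{1/2}$. A cycle of $N$ moves then costs between $N^2$ and $N^{5/2}$. The Ewald method costs $N^{3/2}$ for the bilayer and $N^2$ in general. In all the cases he examined, the Lekner and Hautman-Klein trajectories eventually left the Ewald trajectory generated with the same random numbers.

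The energy of a whole configuration can now be computed in linear or nearly linear time [6,7]. For a single move, tree methods reach $O(\log N)$ at fixed expansion order. Such methods are due to Gan and Xu [8], Höft and Alpert [9], Saunders, Grant and Müller [10] and, in 2026, Gao, Jiang, Liang and Zhou [11]. Müller, Christiansen, Schnabel and Janke [12] obtain exact Metropolis decisions from a tree, with measured costs of order $\log N$ for Ising and Lennard-Jones models. The auxiliary field [13] and cell-veto [14] algorithms have constant cost per step, but they run different Markov chains and do not provide the Coulomb energy difference.

The purpose of this work is to show that $\log N$ is not the true cost, and to find the true one. At fixed density, temperature and tolerance, our results per move are as follows.

| Task | Upper bound | Lower bound |
|---|---|---|
| Energy difference, arbitrary moves | $O(\log\log N)$ | $\Omega(\log\log N)$ |
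| Exact Metropolis decision, arbitrary moves | $O(\log\log N)$ | $\Omega(\log\log N)$ |
| Energy difference, displacements $\le D$ | $O(\log\log D)$ | $\Omega(\log\log D)$ if $\log D\ge(\log\log N)^2$ |

The idea is that a charge at distance $R$ shifts the potential by only $1/R$. About $R^{2/5}$ modifications at that distance may therefore be left waiting. A batch of this size pays for one computation covering all distances from $R$ to $R^{11/10}$, and $O(\log\log N)$ such ranges cover the box.

Several ingredients are borrowed. The boxes and expansions come from the fast multipole method [6], and their translation by fast Fourier transform is known [15]. Refreshing distant interactions less often is the principle of multiple time step methods [16], and batching updates is a standard device for data structures [17]. Refining bounds until a decision is certain is the idea of refs. [12,18]. The lower bound uses the chronogram technique of Fredman and Saks [19]. To our knowledge, the delayed hierarchy with these scales, the resulting costs and the lower bound for the Coulomb problem are new.

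Section II defines the model and the two tasks. The methods are constructed in section III, and the theorems are proved in section IV. Section V discusses their scope. An appendix gives a density estimate for point ions. No simulation is reported.

## II. Description of the model and of the computational tasks.

The box is $\Omega=[0,L)^2\times[0,1]$, periodic in the first two directions. The unit of length is at least the thickness of the system and is chosen so that $L$ is a power of two. There are $N\asymp L^2$ charges, with $|q_i|\le1$, at distinct points. The bilayer of ref. [5] is the case of unit charges confined to two planes. Logarithms are in base 2, and $c,C$ denote positive, computable, absolute constants.

The Ewald and Lekner series [2,4] both represent the pair potential

$$
G(\mathbf r)=\frac1r+\lim_{m\to\infty}\sum_{0<|\mathbf n|_\infty\le m}\Big(\frac1{|\mathbf r+L\mathbf n|}-\frac1{L|\mathbf n|}\Big)+\frac{\rm const}{L},\qquad \mathbf n\in\mathbb Z^2\times\{0\}. \tag{1}
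$$

We set $E=\sum_{i<k}q_iq_kG(\mathbf r_i-\mathbf r_k)$. Self energies and uniformly charged plates add terms known in closed form [5], which we leave aside.

We separate the nine nearest images by writing

$$
H(\mathbf r)=G(\mathbf r)-\sum_{|\mathbf n|_\infty\le1}\frac1{|\mathbf r+L\mathbf n|}. \tag{2}
$$

For $|\mathbf r|_\infty\le3L/2$, the product $LH$ is a fixed smooth function of $\mathbf r/L$. In that region, therefore,

$$
|\nabla^mH|\le CL^{-1-m}\qquad(m=0,1,2). \tag{3}
$$

A *move* consists of a bounded number of deletions and insertions. Let $\phi(\mathbf x)=\sum_iq_iG(\mathbf x-\mathbf r_i)$. Inserting a charge $q$ at $\mathbf x$ changes $E$ by $q\phi(\mathbf x)$, computed before the insertion. Deleting it changes $E$ by $-q\phi(\mathbf x)$, computed after the deletion. Thus $\Delta E$ is obtained by carrying out the move, evaluating a few potentials on the way, and undoing it. Moves have *range* $D$ if each displaces one charge by at most $D$.

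A method receives requests one at a time. An *update* carries out a move. A *trial* asks one of the following questions about a move, and leaves the configuration unchanged.

* **Evaluation.** Return $\Delta E$ with absolute error at most $\epsilon$.
* **Decision.** Given a number $\Delta E_0$ and a fresh random number $u$, uniform on $(0,1)$, say whether

$$
u<\exp[-\beta(\Delta E+\Delta E_0)]. \tag{4}
$$

Here $\Delta E_0$ is supplied by the calling program. It contains the other energies, chemical potentials and proposal ratios.

The cost is the number of arithmetic operations and memory accesses per request, averaged over the run. It excludes the initial preparation, which takes $N$ times a power of $\log N$ operations for our methods.

An *$R$-box*, for $R$ a power of two, is a square of the grid of mesh $R$, times $[0,1]$. A 1-box is a *column*. The *occupancy* is at most $\nu$ if no column ever holds more than $\nu$ charges, as is the case with hard cores. We do not assume this for the decision problem.

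## III. Methods to maintain the electrostatic energy.

We work in the infinite slab containing the charges and all their images. Let $\mathcal N_R(\mathbf x)$ be the $R$-box containing $\mathbf x$ together with its eight neighbours. These sets increase with $R$, and points outside $\mathcal N_R(\mathbf x)$ are at distance at least $R$ from $\mathbf x$.

### A. The delayed summation method.

Choose a power of two $R_1$ with $2\le R_1\le L$, and define

$$
b_j=2^{\lceil(\log R_j)/10\rceil},\qquad R_{j+1}=\min(L,b_jR_j),\qquad s_j=R_j/b_j. \tag{5}
$$

Let $J$ be the first index with $R_J=L$. We have $R_j^{1/10}\le b_j\le2R_j^{1/10}$ and $s_j\ge1$. The $R_j$ at least double up to $j=J$. Moreover $\log R_j$ grows by a factor of at least $11/10$ at every step but the last, so

$$
J=O(\log\log L).
$$

For $\mathbf x\in\Omega$, Eq. (2) gives $\phi=\phi_0+\phi_1+\dots+\phi_J$, where:

* $\phi_0$ is the sum over $\mathcal N_{R_1}(\mathbf x)$ with the kernel $1/r$;
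* $\phi_j$, for $1\le j<J$, is the sum over $\mathcal N_{R_{j+1}}(\mathbf x)\setminus\mathcal N_{R_j}(\mathbf x)$ with the kernel $K=1/r$;
* $\phi_J$ is the sum over $\Omega$ with the kernel $K=H$.

We call $j\ge1$ a *stage*. Its *cells* are the $s_j$-boxes and its *blocks* are the $R_{j+1}$-boxes. A block contains at most $b_j^4$ cells.

Let $\mathbf x$ and a source $\mathbf y$ of stage $j$ lie in cells with centres $\mathbf c$ and $\mathbf c'$. We approximate $K(\mathbf x-\mathbf y)$ by the Taylor polynomial

$$
\widetilde K_j(\mathbf x,\mathbf y)=\sum_{|\alpha|+|\gamma|<40}\frac{\partial^{\alpha+\gamma}K(\mathbf c-\mathbf c')}{\alpha!\,\gamma!}(\mathbf x-\mathbf c)^\alpha(\mathbf c'-\mathbf y)^\gamma. \tag{6}
$$

The segment from $\mathbf c-\mathbf c'$ to $\mathbf x-\mathbf y$ has length at most $\sqrt3s_j$. For $j<J$ it stays at distance at least $R_j$ from the origin. By the Legendre expansion, a $p$-th directional derivative of $1/r$ is at most $p!/r^{p+1}$ in modulus. The remainder is therefore at most $(\sqrt3/b_j)^{40}/R_j$.

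For $j=J$ we apply this bound to each image. The $8k$ images with $|\mathbf n|_\infty=k\ge2$ are at distance at least $(k-1)L$, and $\sum_{k\ge2}8k(k-1)^{-41}<17$. Hence, at every stage,

$$
|K-\widetilde K_j|\le CR_j^{-5},\qquad|\widetilde K_j|\le C/R_j. \tag{7}
$$

Taylor's formula for $\nabla K$ gives in the same way $|\nabla_{\mathbf x}(K-\widetilde K_j)|\le CR_j^{-5}$. The derivatives of $H$ are needed at only $O(b_J^2)$ points. They are tabulated once by Ewald summation, with an error equal to a high fixed power of $1/L$, which preserves these bounds.

**Stored data.** Each cell carries a polynomial $P_{\mathbf c}$. Each block carries a *waiting list* of capacity

$$
B_j=b_j^4\log R_j=O(R_j^{2/5}\log R_j). \tag{8}
$$

We also keep the list of charges in each column and the number of charges in each $R_j$-box. The total memory is $O(N)$.

Inserting $q$ at $\mathbf y$ appends $(q,\mathbf y)$, at every stage, to the list of the block containing $\mathbf y$. Deleting it appends $(-q,\mathbf y)$. We maintain the identity

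$$
P_{\mathbf c}(\mathbf x)+\sum_{\rm waiting}q\,\widetilde K_j(\mathbf x,\mathbf y)=\sum_{\rm present}q\,\widetilde K_j(\mathbf x,\mathbf y), \tag{9}
$$

where both sums run over the region defining $\phi_j(\mathbf x)$. That region is the same for all points of a cell.

**Emptying a list.** When a list is full, its contribution to Eq. (9) is transferred to the polynomials. We first form, in each cell of the block, the moments $\sum q(\mathbf c'-\mathbf y)^\gamma$ of the entries. By Eq. (6), the increments of the coefficients are a bounded number of discrete convolutions of these moments with the arrays $\partial^{\alpha+\gamma}K(\mathbf c-\mathbf c')$.

For $j=J$ the convolution goes from $\Omega$ to $\Omega$. For $j<J$ we set the arrays to zero at $\mathbf c=\mathbf c'$ and convolve from the block to its neighbourhood of nine blocks. For each $R_j$-box of the block, we then subtract the convolution from that box to its neighbourhood of nine boxes. Since being neighbours is a symmetric relation, exactly the pairs of stage $j$ remain. The results are folded back into $\Omega$.

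With zero-padded fast Fourier transforms, the whole transfer costs $O(B_j+b_j^4\log b_j)=O(B_j)$.

Define the *crowding* at $\mathbf x$ by

$$
\nu(\mathbf x)=\max\Big(1,\ \max_{1\le j\le J}\frac{\#\{\text{charges in }\mathcal N_{R_j}(\mathbf x)\}}{9R_j^2}\Big). \tag{10}
$$

It is read from the counters in $O(J)$ operations, and it does not exceed the occupancy.

**Lemma 1.** *An insertion or a deletion has amortized cost $O(J)$. After any sequence of updates, $\phi_j(\mathbf x)$ can be obtained in each of the following ways.*

| Way | Cost | Error at most |
|---|---|---|
| (i) polynomial alone | $O(1)$ | $C\nu(\mathbf x)R_j^{-1/2}$ |
| (ii) polynomial and waiting lists | $O(R_j^{9/20})$ | $C\nu(\mathbf x)R_j^{-14/5}$ |
| (iii) direct sum | $O(\nu(\mathbf x)R_j^{11/5})$ kernel values | $0$ |

*Proof.* An insertion or deletion creates $J$ entries, and each transfer costs $O(1)$ per entry removed.

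Stage $j$ involves at most $9R_{j+1}^2\le36R_j^{11/5}$ columns and at most $\nu(\mathbf x)$ times as many charges. This gives (iii).

The left side of Eq. (9) involves at most nine lists, so it costs $O(B_j)=O(R_j^{9/20})$. By Eq. (7) it differs from $\phi_j$ by at most $C\nu(\mathbf x)R_j^{11/5-5}$. This gives (ii).

Dropping the lists adds an error of at most $CB_j/R_j\le CR_j^{-1/2}$, which gives (i). ∎

Errors do not accumulate, because the right side of Eq. (9) depends only on the present configuration.

### B. The multipole method at short distances.

When $R_1$ is large, we treat $\phi_0$ by the tree method of ref. [9].

**Lemma 2.** *If the occupancy is at most $\nu$ and $\epsilon\le1/2$, then $\phi_0$ can be maintained and evaluated within $\epsilon$ at cost $O(\nu+\log^3(\nu R_1/\epsilon))$.*

*Proof.* We use the classical bound [6]: for sources within distance $a$ of a centre, the multipole expansion of order $p$ has error at most $(a/r)^{p+1}\sum|q|/(r-a)$ at distance $r>a$.

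Store such an expansion for every $R$-box with $R<R_1$, and correct it at each update. Sum $\mathcal N_1(\mathbf x)$ directly. Each set $\mathcal N_{2R}(\mathbf x)\setminus\mathcal N_R(\mathbf x)$ consists of 27 $R$-boxes, for which $a\le\sqrt3R/2$ and $r\ge3R/2$. The total error is at most $C\nu R_13^{-p/2}$, and the cost is $O(\nu+p^2\log R_1)$. It suffices to take $p=O(\log(\nu R_1/\epsilon))$. ∎

### C. The stored field method for moves of bounded range.

Suppose the moves have range $D\ge4$ and the occupancy is at most $\nu$. Fix a power of two $R_*$ with $2D+4\le R_*\le L/8$.

For a displacement from $\mathbf x$ to $\mathbf x+\mathbf d$, let $\Psi$ be the potential of the sources outside $\mathcal N_{R_*}(\mathbf x)$. It comes from 27 $R$-boxes with kernel $1/r$ for each $R_*\le R<L$, and from the $L$-box $\Omega$ with kernel $H$.

**Lemma 3.** *The difference $\Psi(\mathbf x+\mathbf d)-\Psi(\mathbf x)$ can be obtained within $C\nu D^2R_*^{-1/4}$ at amortized cost $O(\nu)$ per request.*

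*Proof.* Within distance $D+2$ of $\mathbf x$ we have $|\nabla^2\Psi|\le C\nu\sum_RR^2R^{-3}\le C\nu/R_*$. The difference therefore equals $\mathbf d\cdot\nabla\Psi(\mathbf c)$ up to $C\nu D^2/R_*$, where $\mathbf c$ is the centre of the column of $\mathbf x$. Including the images of the moving charge in $\Psi$ changes it by only $O(D/L^2)$. Each column stores an approximation of its vector $\nabla\Psi(\mathbf c)$, so a trial costs $O(1)$.

*Refreshing.* To refresh an $R$-box, we recompute its moments on cells of side $R/2^{\lceil(\log R)/10\rceil}$. Using the old and new moments and the gradient of Eq. (6), we replace its contribution in the $O(R^2)$ columns concerned. This costs $O(\nu R^2)$, and the expansion error is at most $C\nu R^{-3}$.

*Schedule.* Each update gives one token to the column of departure and one to the column of arrival. For every second token it receives, a box sends one token to its parent, the box of double side containing it. An $R$-box with $R\ge R_*$ is refreshed whenever it has received $\lceil R^{3/2}\rceil$ new tokens.

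In $T$ updates, the $R$-boxes receive at most $2T/R$ tokens in all, so they undergo at most $2TR^{-5/2}$ refreshes. The total cost is $O(T+\nu T\sum_RR^{-1/2})=O(\nu T)$.

A token received by an $R'$-box stands for $R'$ original tokens, and each box withholds at most one. The original tokens withheld below an $R$-box thus number at most $\sum_{R'<R}(R/R')^2R'\le2R^2$. Consequently, since its last refresh, at most

$$
R\lceil R^{3/2}\rceil+2R^2\le4R^{5/2}
$$

moves have started or ended in that box.

*Error due to the delay.* Let $\mathbf f(\mathbf y)=\nabla K(\mathbf c-\mathbf y)$ on the box. It is bounded by $CR^{-2}$ and has Lipschitz constant $CR^{-3}$. Let $\chi=\min(1,\delta/R^{3/4})$, where $\delta$ is the distance to the lateral boundary of the box.

Extended by zero, $\chi\mathbf f$ has Lipschitz constant $CR^{-11/4}$. The sum $\sum q\chi\mathbf f$ has therefore changed by at most $CDR^{-1/4}$ since the refresh. The remainder $(1-\chi)\mathbf f$ lives on a strip that never holds more than $C\nu R^{7/4}$ charges, so its sum is always at most $C\nu R^{-1/4}$. Multiplying by $|\mathbf d|\le D$ and summing over the boxes and over $R\ge R_*$ proves the lemma. ∎

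## IV. Results.

### A. Accuracy and cost of the energy differences.

**Theorem 1.** *Let the occupancy be at most $\nu$, let $0<\epsilon\le1/2$, and let $L\ge C(\nu/\epsilon)^2$. The evaluation problem is solved deterministically, on every sequence of requests, at amortized cost*

$$
O\big(\log\log N+\nu+\log^3(\nu/\epsilon)\big). \tag{11}
$$

*For moves of range $D\ge4$ it is solved at amortized cost*

$$
O\big(\log\log D+\nu+\log^3(\nu/\epsilon)\big). \tag{12}
$$

*At fixed $\nu$ and $\epsilon$, the memory is $O(N)$.*

*Proof.* Use way (i) of Lemma 1 at every stage. Since the $R_j$ at least double, the errors add up to at most $C\nu R_1^{-1/2}$. Taking $R_1$ of order $(\nu/\epsilon)^2$, with a large enough constant, makes this any prescribed fraction of $\epsilon$. Lemma 2 handles $\phi_0$, and Eq. (11) follows.

For Eq. (12), let $R_*$ be the least power of two above $(C\nu D^2/\epsilon)^4$. If $R_*>L/8$, then Eq. (11) already implies Eq. (12). Otherwise Lemma 3 gives the contribution from outside $\mathcal N_{R_*}(\mathbf x)$ within $\epsilon/2$.

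For the remaining contribution, each $R_*$-box keeps its own copy of the first method, containing only its own charges. The copy lives in a non-periodic box of side $8R_*$ covering the $5\times5$ surrounding $R_*$-boxes, and has no stage with kernel $H$. Both ends of the displacement lie in the domain of each of the nine copies belonging to $\mathcal N_{R_*}(\mathbf x)$. Eighteen potentials, each within $\epsilon/36$, thus complete $\Delta E$. An update touches at most two copies. The cost is that of Eq. (11) with $R_*$ in place of $N$, which gives Eq. (12). ∎

The terms in $N$ and $\epsilon$ are added in Eq. (11), whereas they are multiplied in the tree methods [9–11].

### B. Exact sampling of the phase space.

**Theorem 2.** *For any configuration and any move, the decision (4) can be taken without error, with probability one. The amortized cost, averaged over $u$, is at most*

$$
C(1+\beta\nu_*)(\log\log N+\nu_*), \tag{13}
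$$

*where $\nu_*$ is the largest crowding at the points involved in the move.*

*In particular, consider the bilayer of point ions at equilibrium, at any fixed density and temperature. Let the in-plane trial displacements have any symmetric law independent of the configuration. Then a cycle of $N$ moves has mean cost $O(N\log\log N)$.*

*Proof.* Take $R_1=2$ and sum $\phi_0$ directly. Given $0<\eta\le1$, treat stage $j$

* by way (i) if $R_j^{-1/2}\le\eta$;
* by way (ii) if $R_j^{-14/5}\le\eta<R_j^{-1/2}$;
* by way (iii) otherwise.

The errors are dominated by geometric series and total at most $C\nu_*\eta$.

The stages treated by (ii) have $R_j<\eta^{-2}$, and together cost $O(\eta^{-9/10})$. Those treated by (iii) have $R_j<\eta^{-5/14}$, and together need $O(\nu_*\eta^{-11/14})$ kernel values. If stage $J$ is among them, we compute each value of $H$ within $\eta/L^2$ by Ewald summation. This adds a factor polynomial in $\log(2/\eta)$, which is absorbed because $11/14<9/10$.

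We thus obtain $\Delta E$ with a known error bound $C\nu_*\eta$, at cost $O(J+\nu_*\eta^{-9/10})$.

Condition (4) reads $\Delta E<\theta$, where $\theta=-\Delta E_0-\beta^{-1}\ln u$ has density at most $\beta$. Compute estimates with $\eta=2^{-k}$ for $k=0,1,2,\dots$, and stop as soon as the distance from the estimate to $\theta$ exceeds the error bound. The decision is then certain.

Step $k+1$ is reached only if $|\Delta E-\theta|\le C\nu_*2^{-k}$, which has probability at most $C\beta\nu_*2^{-k}$. The mean cost is therefore at most

$$
C(J+\nu_*)+C\beta\nu_*\sum_{k\ge1}2^{-k}\big(J+\nu_*2^{9k/10}\big).
$$

This proves Eq. (13). For the bilayer, the appendix shows that the mean of $\nu_*^2$ over a cycle is bounded independently of $N$. ∎

With the same random numbers, the trajectory is that of the untruncated Ewald sum for the whole run.

**Length of the stored numbers.** Suppose coordinates and charges are fixed-point numbers of $O(\log N)$ bits. Round the coefficients of Eq. (6) once, to a high fixed power of $1/L$. All moments and polynomial coefficients then have $O(\log N)$ bits, and the convolutions become exact with $O(\log N)$ guard bits and a final rounding. In Lemma 2, round the contribution of a charge identically on insertion and on deletion. Step $k$ above uses $O(k+\log N)$ working bits, at an extra cost polynomial in $k$, and the series still converges. Both theorems therefore hold with memory words of $O(\log N)$ bits.

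### C. Lower bounds for all methods.

We use the cell-probe model [19]. The memory consists of words of $w\ge\log L$ bits, with $w$-bit addresses. Only reading or writing a word is charged, and all information about past requests is kept in memory.

The method may be randomized. On each fixed sequence of requests, it must answer each trial correctly with probability at least $2/3$. It has *cost* $\tau$ if any $n$ requests need at most $\tau n+\tau_0$ accesses in expectation. Here $\tau_0$ may be arbitrarily large but does not depend on $n$.

**Theorem 3.** *Consider a bilayer with $L^2/2$ unit charges per layer, occupancy at most 3, and moves of range $D$, where $4\le D\le L$.*

*(a) Every method for the evaluation problem, or for the decision problem, has*

$$
\tau\ge c\log\frac{\log D}{\log w}-C', \tag{14}
$$

*where $C'$ depends only on $\epsilon$, or on $\beta$, respectively.*

*(b) Every method for the evaluation problem has*

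$$
\tau\ge c\,\frac{\log\min(D,1/\epsilon)}{\log w}-C. \tag{15}
$$

For $D=L$ and $w=O(\log N)$, Eq. (14) is $\Omega(\log\log N)$, which matches Theorems 1 and 2.

*Proof.* We write random bits into the charge distribution at many length scales. We then show that, for each scale, a trial has a fixed probability of reading a word whose age is characteristic of that scale.

**1. Reduction.** In case (a), a trial will ask whether $\Delta E<\theta$ for a given $\theta$. A correct answer is required only if $|\Delta E-\theta|>\epsilon$. An evaluation method answers this question.

A decision method also answers it, with $\Delta E_0=-\theta$ and $\epsilon=3/\beta$. Indeed, Eq. (4) always holds if $\Delta E<\theta$, and holds with probability below $1/20$ if $\Delta E>\theta+\epsilon$. The probability of success is then at least $0.6$.

Let $A\ge32$ be an absolute power of two, fixed in step 3, and put $c_0=1/(6912A^2)$. Run a bounded number of independent copies of the method and take the majority, or the median in case (b). This reduces the failure probability to $c_0/2$, and changes $\tau$ and $w$ by bounded factors.

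In case (a), fix an integer $k\ge0$ with $\epsilon/(4k+2)\le c_0$. In case (b), put $k=0$.

**2. Patterns.** Let $D'$ be the largest power of two not exceeding $D/2$. All motion takes place in the patch $[0,D')^2$ of the first layer. Let $\Lambda_1$ be the least power of two with $\Lambda_1\ge A(4k+2)w^3$.

* In case (a), put $\Lambda_{j+1}=\Lambda_j^3$ and keep the scales not exceeding $D'$.
* In case (b), put $\Lambda_{j+1}=\Lambda_1\Lambda_j$ and keep those not exceeding $\min(D',1/\epsilon)$.

Let $M$ be the number of scales kept. Both claims follow from

$$
\tau\ge c_0(M-1)/4. \tag{16}
$$

Since $M\le w$, we may assume $\tau\le w$ and $M\ge2$.

Divide the patch into $m_j=(D'/\Lambda_j)^2$ squares of side $\Lambda_j$, and put $a_j=\Lambda_j/A$. In case (a), let $S_j$ be the set of integer vectors $\mathbf v$ with $a_j\le v_1<2a_j$ and $|v_2|\le k$. In case (b), let $S_j=\{(a_j,0)\}$.

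Each square, with centre $\mathbf c$, carries a *pattern* containing one pair of ions for each $\mathbf v\in S_j$. The pair is either *in*, at $\mathbf c\pm\mathbf v$, or *out*, at $\mathbf c\pm(\mathbf v+(4a_j,0))$. The pattern is in state 1 if all its pairs are in, and in state 0 if all are out. It has $n_j=2|S_j|$ ions. We write $\lambda_j=n_j/a_j$, which equals $4k+2$ in case (a) and is at least $64\epsilon$ in case (b).

No two patterns share a site. Those of one scale lie in different squares. The central rows of scale $j$ are odd multiples of $\Lambda_j/2$, so those of different scales are at least $\Lambda_1/2>2k$ apart.

A *probe* ion sits at the origin. All remaining ions are frozen on distinct integer sites of their layer, outside the patch.

**3. The signal of a pattern.** A trial sends the probe to a point $\mathbf x$ of the patch with half-integer coordinates. The *core* of a pattern is the central square of side $a_j/2$. It contains a fraction $1/(4A^2m_j)$ of these points.

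Fix $j$, and let $e$ be the value $\Delta E$ would have if all patterns of scale $j$ were in state 0. We claim that, if $\mathbf x$ is in the core of a pattern of scale $j$ in state $\xi$, then

$$
|\Delta E-e-\xi\delta|<\lambda_j/27\quad\text{for some }\delta\in[\lambda_j/9,\,2\lambda_j]. \tag{17}
$$

The distances from $\mathbf x$ to the inner sites of this pattern lie between $a_j/2$ and $3a_j$. Those to the outer sites are at least $9a_j/2$. With the kernel $1/r$, the potentials of states 1 and 0 therefore differ by an amount $\delta$ between $\lambda_j(1/3-2/9)$ and $2\lambda_j$.

It remains to bound the other terms. In the patch, Eqs. (2) and (3) give $|\nabla^2(G-1/r)|\le CL^{-3}$ and $|\nabla^2G|\le Cr^{-3}$. Every pair is symmetric about its centre and within $7a_j$ of it. Switching any set of pairs of a pattern thus changes its potential by at most $Cn_ja_j^2/r^3$ at distance $r\ge\Lambda_j/2$ from the centre.

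Sum this bound over the other patterns at $\mathbf x$, and over all patterns at the origin. Add the contribution $Cn_ja_j^2/L^3$ of $G-1/r$ for the pattern containing $\mathbf x$. The total is at most $Cn_ja_j^2/\Lambda_j^3=C\lambda_j/A^3$. Equation (17) follows for $A$ large enough.

**4. The requests.** Time is divided into rounds. At each scale $j$, the patterns take turns in a fixed cyclic order, and a turn lasts $n_j/2$ rounds. A fresh fair bit is drawn at the start of each turn. In each round of the turn, two updates put one more pair in the position prescribed by that bit. These moves may have length zero.

A full cycle lasts $T_j=m_jn_j/2$ rounds, and $T_j$ decreases with $j$. The ratio $T_{j+1}/m_j$ equals $(4k+2)/(2A\Lambda_j)$ in case (a) and $\Lambda_1^{-2}$ in case (b). In both cases,

$$
T_{j+1}\le m_j/(1200w^3). \tag{18}
$$

After its $2M$ updates, each round has $2M$ trials with independent uniform targets $\mathbf x$. In case (a) the threshold is $\theta=\Delta E+\zeta$, where $\zeta$ is independent and uniform on $[-2\lambda,2\lambda]$, with $\lambda=4k+2$. The event $|\zeta|\le\epsilon$ has probability at most $c_0/2$. In both cases, therefore, the method answers a given trial wrongly with probability at most $c_0$.

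**5. Recent words carry little information.** Run $n$ rounds, with $n$ large. The expected number of writes is at most $5Mwn$.

Fix $j<M$. Call a round $t\ge T_1$ *good* if the expected number of writes in the rounds $(t-T_{j+1},t]$ is at most $15MwT_{j+1}$. By Markov's inequality, at least $n/2$ rounds are good.

Consider a trial in a good round $t$, and define the following random variables.

* $\xi_1,\dots,\xi_{m_j}$ are the bits of scale $j$ drawn in the rounds $(t-T_j,t]$. There is one for each pattern. Except for at most one pattern, determined by $t$, each pattern is in the state given by its bit.
* $F$ consists of the method's random numbers, all bits of the other scales, and everything drawn up to the end of round $t-T_j$. It is independent of $(\xi_1,\dots,\xi_{m_j})$.
* $Z$ lists the addresses and current contents of the words written after round $t-T_{j+1}$ and before the trial.

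The list $Z$ has a prefix-free code with $2w+1$ bits per word and one final bit. By $M\le w$ and Eq. (18), its entropy is at most $46w^3T_{j+1}\le m_j/24$. Since the bits are independent of each other and of $F$, the mutual informations satisfy

$$
\sum_iI(\xi_i;F,Z)\le I(\xi_1,\dots,\xi_{m_j};Z\mid F)\le m_j/24.
$$

By Fano's inequality, a fair bit that can be guessed with error below $1/4$ has mutual information above $1/6$. At most $m_j/4$ bits can be so guessed. Since $m_j\ge4$, at least $m_j/2$ patterns are *hidden*: they are in the state given by their bit, and every guess of that bit from $(F,Z)$ fails with probability at least $1/4$.

**6. A trial must read older words.** Take the memory at the end of round $t-T_j$ and overwrite it with $Z$. Simulate the trial on this memory, with an arbitrary answer if the simulation fails. The simulated answer depends only on $F$, $Z$, $\mathbf x$ and, in case (a), $\theta$. The number $e$ depends only on $F$ and $\mathbf x$.

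Suppose that $\mathbf x$ lies in the core of a hidden pattern $i$.

In case (a), let $U=[e+\lambda/27,\,e+2\lambda/27]$. By Eq. (17), when $\theta\in U$ the inequality $\Delta E<\theta$ is equivalent to $\xi_i=0$. Also $U\subset[\Delta E-2\lambda,\Delta E+2\lambda]$. Conditionally on $\mathbf x$, $F$ and the whole past, $\theta$ therefore has the constant density $1/(4\lambda)$ on $U$. For each fixed value of $\theta-e$, the simulated answer is a guess of $\xi_i$ from $(F,Z)$. It is thus wrong with probability at least

$$
\frac{\lambda}{27}\cdot\frac1{4\lambda}\cdot\frac14=\frac1{432}.
$$

In case (b) we have $\epsilon<\lambda_j/54$. By Eq. (17), comparing a correct value with $e+\lambda_j/18$ reveals $\xi_i$. The simulated answer is thus wrong with probability at least $1/4$.

In both cases, averaging over $\mathbf x$ shows that the simulated answer is wrong with probability at least

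$$
\frac{m_j}{2}\cdot\frac1{4A^2m_j}\cdot\frac1{432}=2c_0.
$$

The true answer is wrong with probability at most $c_0$, so the two differ with probability at least $c_0$. They can differ only if the true trial reads a word whose last write before the trial occurred in the rounds $(t-T_j,\,t-T_{j+1}]$.

These intervals are disjoint for different $j$, so the corresponding reads are distinct. There are $M-1$ values of $j$, at least $n/2$ good rounds for each, and $2M$ trials per round. The expected number of reads is thus at least $c_0(M-1)Mn$. Dividing by the $4Mn$ requests and letting $n\to\infty$ gives Eq. (16). ∎

### D. Bulk-like systems.

Equations (11) and (13)–(15) also hold in a cubic box periodic in three directions, with $N\asymp L^3$ and $G$ the usual Ewald potential. This is the setting of ref. [11].

Boxes are now cubes, neighbourhoods contain 27 of them, and $H$ is $G$ minus the 27 nearest images. Equation (3) still holds by scaling. The derivatives of $H$ of order at least three are absolutely convergent image sums, since the background and boundary terms are quadratic polynomials.

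Replace 10 by 16 in Eq. (5), replace 40 by 96 in Eq. (6), and take $B_j=b_j^6\log R_j$. The expansion error becomes $CR_j^{-7}$, a stage has $O(\nu R_j^{51/16})$ sources, and $B_j=O(R_j^{3/8}\log R_j)$. Lemma 1 then holds with $61/16$ in place of $14/5$ and $51/16$ in place of $11/5$. The error in Lemma 2 gains a factor $R_1$, which does not change the order of its cost. Since $51/61<9/10$, the proofs of Eqs. (11) and (13) apply.

The proof of Theorem 3 uses $G$ only through the two bounds on second derivatives in step 3. These remain true, so the same planar patterns give the lower bounds.

## V. Discussion.

Ref. [5] showed that agreement with the Ewald method depends on truncation parameters that must be tuned for each system, and it obtained at best $N^{3/2}$ operations per cycle. For the local moves used there and bounded occupancy, Theorem 1 gives $O(N)$ operations per cycle, with an error bound uniform in $N$ and in the configuration. Theorem 2 removes both the truncation bias and the occupancy assumption, at $O(N\log\log N)$ per cycle. For general moves, the $O(\log N)$ cost of refs. [8–11] is lowered to $\Theta(\log\log N)$.

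Deciding is also provably cheaper than evaluating accurately. One might try to follow the Ewald trajectory by making $\epsilon$ an inverse power of $N$. By Eq. (15), this costs $\Omega(\log N/\log\log N)$ per general move, whereas the exact decision costs $O(\log\log N)$.

The results have three limitations. First, the costs are amortized and asymptotic. The exponents and the expansion order were chosen to keep the proofs short, the constants are large, and we claim no gain in computing time at present system sizes.

Second, Theorem 3 concerns methods that must work for every sequence of moves, as summation methods do. It does not constrain a sampler that exploits the statistics of its own moves.

Third, the dependence on $\epsilon$ is located only between Eqs. (15) and (11). The dependence on $D$ is shown to be sharp only when $D$ is bounded or $\log D\ge(\log\log N)^2$.

## Appendix: Crowding of point ions at equilibrium.

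We consider $N$ unit charges, each confined to a plane $z=z_i\in[0,1]$, with Gibbs weight $e^{-\beta E}$. The argument adapts the averaging method of Thoma [20], with the Poisson kernel in place of spherical averages.

Fix all ions except ion $i$, and let $\psi(\mathbf s)$ be their potential in its plane. The probability density

$$
\Pi(\mathbf s)=(2\pi)^{-1}(1+s^2)^{-3/2}
$$

has Fourier transform $e^{-\kappa}$. The Fourier coefficients of $G(\cdot,z)$ are $2\pi e^{-\kappa|z|}/(L^2\kappa)$ for $\kappa\ne0$, and its mean is $-2\pi|z|/L^2$ plus a constant. Hence

$$
\Pi*G(\cdot,z)=G(\cdot,|z|+1)+2\pi/L^2. \tag{A.1}
$$

By Eq. (1), $G(\mathbf s,|z|)-G(\mathbf s,|z|+1)$ is a sum of positive terms. Two ions in the same column are at distance $r\le\sqrt3$, and their term $\mathbf n=0$ is at least $r^{-1}-(r^2+1)^{-1/2}>1/13$. If $n_i$ is the number of ions in the column of ion $i$, it follows that

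$$
(\psi-\Pi*\psi)(\mathbf s_i)\ge\frac{n_i-1}{13}-\frac{2\pi N}{L^2}. \tag{A.2}
$$

The conditional density of $\mathbf s_i$ is proportional to $e^{-\beta\psi}$. Jensen's inequality gives $e^{-\beta\Pi*\psi}\le\Pi*e^{-\beta\psi}$, so the conditional mean of $e^{\beta(\psi-\Pi*\psi)}$ is

$$
\frac{\int e^{-\beta\Pi*\psi}\,d\mathbf s}{\int e^{-\beta\psi}\,d\mathbf s}\le1.
$$

With Eq. (A.2), this yields

$$
\big\langle e^{\beta(n_i-1)/13}\big\rangle\le e^{2\pi\beta N/L^2}. \tag{A.3}
$$

In particular, $\langle n_i^2\rangle$ is bounded in terms of $\beta$ and the density alone.

Let $n(c)$ be the number of ions in column $c$, and let $\mathcal Mn(c)$ be the largest average of $n$ over squares centred at $c$ with half-side at most $2L$. Then $\nu(\mathbf x)\le1+C\mathcal Mn(c)$ for $\mathbf x$ in $c$. The Hardy-Littlewood inequality [21], applied to $5\times5$ periods, gives $\sum_c\mathcal Mn(c)^3\le C\sum_cn(c)^3$.

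For a fixed displacement $\mathbf d$, the point $\mathbf r_i+\mathbf d$ lies in one of four fixed translates of the column of ion $i$. Hölder's inequality therefore gives

$$
\sum_i\nu(\mathbf r_i+\mathbf d)^2\le CN+C\sum_cn(c)^3=CN+C\sum_in_i^2. \tag{A.4}
$$

By Eq. (A.3), the mean of the right side is $O(N)$, uniformly in $\mathbf d$ and including $\mathbf d=0$. In a stationary run, the configuration before each trial has the Gibbs distribution and is independent of the displacement. The mean of $\nu_*^2$ over a cycle is thus bounded, whether the ions are taken in turn or at random.
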